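\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ctls}{\ensuremath{\mathrm{CTL}^*}}
\newcommand{\opt}{\models^{o}}
\newcommand{\node}[1]{\langle #1\rangle}
\newcommand{\md}{\mathit{mid}}
\newcommand{\heading}[1]{\medskip\noindent\textbf{#1}\ }

\title{The Complexity of Self-Minimization\\ for Branching Temporal Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A three-valued model-checker may answer ``unknown'' even though all systems represented by its input agree on the property. A formula for which this never happens is called \emph{self-minimizing}. Antonik and Huth studied how hard it is to recognize such formulas. They left an exponential gap for modal logic, between PSPACE and EXPSPACE, and another for the $\mu$-calculus, between EXPTIME and 2EXPTIME.

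In this article, we close both gaps, at opposite ends. Self-minimization is PSPACE-complete for modal logic. It is 2EXPTIME-complete for the $\mu$-calculus, and already for CTL, and it is 3EXPTIME-complete for \ctls. We also locate the source of the difficulty. The problem is in EXPTIME when all fixpoints of the formula are of the same kind, and becomes 2EXPTIME-hard when a single $EF$ is placed above greatest fixpoints.
\end{abstract}

\section{Introduction}

Three-valued abstraction allows a model-checker both to prove and to refute properties of a system that is too large to analyze directly. The abstract model leaves some atomic propositions unknown, and stands for all of its \emph{completions}. The usual, \emph{compositional}, algorithm evaluates a formula on such a model at the cost of ordinary model-checking~\cite{BG99}.

This algorithm can lose information. For example, consider the property
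\[ AX\,\mathit{ready}\ \lor\ EX\,\neg\mathit{ready}. \]
If \textit{ready} is unknown, the algorithm answers ``unknown'', although every completion satisfies the property. The \emph{thorough} semantics of Bruns and Godefroid~\cite{BG00} never loses information in this way, but evaluating it is as hard as deciding satisfiability.

Godefroid and Huth~\cite{GH05} call a formula \emph{self-minimizing} if the two semantics agree on it in every model. For such a formula, an inconclusive answer always means that the abstraction is too coarse. Several sufficient conditions are known~\cite{GH05,GC05,NGC06}. Antonik and Huth~\cite{AH09} investigated the exact decision problem. They showed that its optimistic and pessimistic versions, defined below, are PSPACE-hard and in EXPSPACE for modal logic, and EXPTIME-hard and in 2EXPTIME for the $\mu$-calculus. To our knowledge, neither gap has been narrowed since.

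In this article, we determine the complexity:
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Logic} & \textbf{Bounds of \cite{AH09}} & \textbf{This article}\\ \hline
modal logic & PSPACE-hard, in EXPSPACE & PSPACE-complete\\
CTL & & 2EXPTIME-complete\\
$\mu$-calculus & EXPTIME-hard, in 2EXPTIME & 2EXPTIME-complete\\
\ctls & & 3EXPTIME-complete\\ \hline
\end{tabular}
\end{center}
Each result holds for the optimistic version, for the pessimistic version, and for their conjunction.

Section~\ref{sec:bg} fixes the notation. Section~\ref{sec:haz} defines the problems and reduces them to one another. Section~\ref{sec:cx} treats the full temporal logics, and then the fragments in which the problem is easier. Section~\ref{sec:rel} discusses related work, and Section~\ref{sec:con} concludes.

\section{Background}\label{sec:bg}

This section recalls partial models, their logics, and the automata-theoretic results that we use.

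\subsection{Partial Models}

\begin{definition}[Partial Kripke Structure]
A \emph{structure} over a finite set $AP$ of propositions is a tuple $M=(S,R,s_0,L)$. Here $S$ is a finite set of states, $R\subseteq S\times S$ is total, $s_0\in S$, and $L:S\to\{0,1,\bot\}^{AP}$. The structure is \emph{complete} if $\bot$ does not occur at any reachable state.
\end{definition}

We write $R(s)$ for the set of successors of $s$, and $(M,s)$ for $M$ with initial state $s$. For labels, $a\sqsubseteq a'$ means that $a'$ results from $a$ by replacing some occurrences of $\bot$ with $0$ or $1$.

\begin{definition}[Refinement]\cite{BG99}
A structure $M'$ \emph{refines} $M$, written $M\preceq M'$, if some relation $\rho\subseteq S\times S'$ contains $(s_0,s_0')$ and, for all $(s,t)\in\rho$,
\begin{enumerate}
\item $L(s)\sqsubseteq L'(t)$, and
\item every successor of $s$ is related to a successor of $t$, and conversely.
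\end{enumerate}
A \emph{completion} of $M$ is a complete refinement of $M$.
\end{definition}

With equality in (1), $\rho$ is a \emph{bisimulation}. A refinement may duplicate a state and resolve the copies differently.

\subsection{Temporal Logic}

We consider modal logic (with modalities $EX$ and $AX$), CTL, \ctls, and the $\mu$-calculus. Formulas are in negation normal form. Thus $\neg\varphi$, $\to$, $\leftrightarrow$ and $\oplus$ are abbreviations, and $\mathsf R$ denotes the dual of until.

The \emph{optimistic} satisfaction relation $\opt$ is defined like $\models$, except on literals: $p$ holds when its value is not $0$, and $\neg p$ holds when the value is not $1$. On complete structures, $\opt$ and $\models$ coincide. Moreover~\cite{BG99,BG00},
\begin{equation}\label{eq:mono}
M\preceq M'\text{ and }M'\opt\varphi\quad\text{imply}\quad M\opt\varphi .
\end{equation}
The compositional algorithm answers ``false'' if $M\not\opt\varphi$, ``true'' if $M\not\opt\neg\varphi$, and ``unknown'' otherwise.

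Optimistic satisfaction is ordinary satisfaction in an encoding. Let a fresh proposition $u_p$ say that $p$ is unknown, and replace every literal $\ell$ over $p$ by $\ell\lor u_p$. We call the resulting formula $\varphi^o$.

We also use bisimulation quantification~\cite{DH00,French01}. Let $K$ be a complete structure over $P$, and $\beta$ a formula over $P\cup Q$. We write $K,s\models\exists Q\cdot\beta$ if some complete model of $\beta$ becomes bisimilar to $(K,s)$ when the propositions $Q$ are dropped.

\subsection{Automata}

We use the following standard facts about alternating parity automata over Kripke structures.
\begin{enumerate}
\item[(A1)] A formula has an equivalent automaton of polynomial size if it is in CTL or the $\mu$-calculus, and of exponential size if it is in \ctls~\cite{KVW00,Wilke01}.
\item[(A2)] Intersection and complement have linear cost. Emptiness is in EXPTIME, and a non-empty automaton accepts a finite structure~\cite{Wilke01}. Totality can be imposed by the conjunct $AG\,EX\,\mathit{true}$.
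\item[(A3)] An automaton can be converted in exponential time into an equivalent \emph{disjunctive} one~\cite{JW95,MS95}.
\end{enumerate}
A disjunctive automaton has the following acceptance game. At a position $(q,s)$, Verifier chooses a set of automaton states $D\in\delta(q,L(s))$, and a relation between $D$ and $R(s)$ that is total on both sides. Refuter chooses a pair from this relation as the next position. Infinite plays are decided by a parity condition.

\section{Defining Loss of Precision}\label{sec:haz}

In this section, we state the three decision problems and show that it is enough to study one of them.

\begin{definition}[Self-Minimization]
A \emph{hazard} of $\varphi$ is a structure $M$ such that $M\opt\varphi$, but no completion of $M$ satisfies $\varphi$. The formula $\varphi$ is \emph{optimistically self-minimizing} if it has no hazard, \emph{pessimistically self-minimizing} if $\neg\varphi$ has no hazard, and \emph{self-minimizing} if both hold.
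\end{definition}

These are the notions of~\cite{GH05,AH09}. The word ``hazard'' is borrowed from circuit design.

For example, let $M_\bot$ be a single looping state at which $x$ is unknown. It is a hazard of the unsatisfiable formula
\[ P_1 = EF(AG\,x\land AG\,\neg x). \]
It is not a hazard of $P_2=EX\,x\land EX\,\neg x$. Neither value of $x$ makes $P_2$ true in $M_\bot$, but a completion with two successors does.

\begin{proposition}\label{prop:three}
For each of modal logic, CTL, \ctls\ and the $\mu$-calculus, the optimistic problem reduces in polynomial time to the pessimistic problem and to the two-sided problem.
\end{proposition}
\begin{proof}
Negation gives the first reduction. For the second, add a copy $p'$ of every proposition $p$. Obtain $\varphi'$ from $\varphi$ by replacing the literal $p$ with $p\land p'$, and the literal $\neg p$ with $\neg p\land\neg p'$. Let
\[ \hat\varphi=\varphi'\land AG\textstyle\bigwedge_p\big((p\land p')\lor(\neg p\land\neg p')\big). \]
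For a modal formula of depth $d$, use $\bigwedge_{j\le d}AX^j$ in place of $AG$, and read ``reachable'' below as ``reachable within $d$ steps''.

The formula $\neg\hat\varphi$ has no hazard. If $\bot$ occurs at a reachable state, some completion gives different values to some $p$ and $p'$ there. Otherwise, the optimistic value is exact.

A hazard of $\varphi$ becomes a hazard of $\hat\varphi$ when each $p'$ is given the value of $p$. Conversely, suppose that $\varphi$ has no hazard and $\hat M\opt\hat\varphi$. Call a state consistent if no pair $p,p'$ has the values $0$ and $1$ there. All reachable states of $\hat M$ are consistent. Obtain $M$ by giving $p$ the more informative of the two values at each consistent state, and dropping the copies. Then $M\opt\varphi$, so some completion $K$ of $M$, via a relation $\rho$, satisfies $\varphi$.

Take the pairs of $\rho$ as states, with componentwise transitions. If $s$ is consistent, give both $p$ and $p'$ at $(s,t)$ the value of $p$ at $t$. Otherwise, complete the label of $s$ arbitrarily. The result is a completion of $\hat M$ that satisfies $\hat\varphi$.
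\end{proof}

An algorithm for the optimistic problem solves the other two when run on $\varphi$ and $\neg\varphi$. From now on, we therefore consider only the existence of hazards.

\section{Complexity of Deciding Self-Minimization}\label{sec:cx}

We first show that, for the full branching-time logics, the problem is one exponential harder than satisfiability. We then identify fragments in which hazards can be found locally.

\subsection{CTL, \ctls, and the $\mu$-Calculus}

A formula has no hazard if \emph{every} optimistic model has \emph{some} satisfying completion. It is natural to let the model describe a computation, and to let the completion point at an error in it. The difficulty is that the model may fix some of the values that the completion needs to choose.

The formula $P_1$ shows a way around this. If $AG\,x$ and $AG\,\neg x$ both hold optimistically at a state, then $x$ is unknown \emph{everywhere} below it. We represent each choice of the completion by such a pair of formulas, and require a fresh copy of the whole problem below each choice. If optimistic evaluation never uses both values of a choice, it describes a real completion. If it does use both, it exposes a copy in which no choice has been fixed.

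The problem that we reduce from is the following.

\begin{definition}[Forcing]
Let $\alpha$ be a formula over $P$, and $\beta$ a formula over $P\cup Q$, where $Q=\{q_1,\dots,q_k\}$ is non-empty and disjoint from $P$. We say that $\alpha$ \emph{forces} $\beta$ if every complete model $K$ of $\alpha$ has a reachable state $s$ with $K,s\models\exists Q\cdot\beta$.
\end{definition}

Call a formula \emph{simple} if it is built from literals with $\land$, $\lor$, $EX$, $AX$, and unnested $AG$.

\begin{lemma}\label{lem:red}
From \ctls\ formulas $\alpha$ and $\beta$, one can compute in polynomial time a \ctls\ formula $\varphi$ that has no hazard iff $\alpha$ forces $\beta$. If $\alpha$ and $\beta$ are simple, then $\varphi$ is a CTL formula $EF\,\psi$, where $\psi$ uses only greatest fixpoints.
\end{lemma}
\begin{proof}
Replace $\beta$ by the equivalent formula $\beta\lor(q_1\land\neg q_1)$. The propositions of $\varphi$ are
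\begin{itemize}
\item the \emph{kinds} $m,c_1,\dots,c_k$,
\item a pair $p,\bar p$ for each $p\in P$, and
\item one further proposition $x$.
\end{itemize}
Let $c=\bigvee_i c_i$ and $o_i=m\lor\bigvee_{j\ne i}c_j$. Define a translation by
\begin{align*}
p^*&=p, & (\neg p)^*&=\bar p,\\
q_i^*&=AX(o_i\lor AG\,x), & (\neg q_i)^*&=AX(o_i\lor AG\,\neg x),\\
(E\psi)^*&=E(XG\,m\land\psi^*), & (A\psi)^*&=A(XF\,c\lor\psi^*),
\end{align*}
and let it commute with the other operators. For simple formulas, replace the last line by
\begin{gather*}
(EX\psi)^*=EX(m\land\psi^*),\qquad (AX\psi)^*=AX(c\lor\psi^*),\\
(AG\psi)^*=\psi^*\land AX\,A[c\ \mathsf R\ (c\lor\psi^*)].
\end{gather*}
Let \textit{Clash} be the positive formula saying that two different kinds hold, or that some $p$ and $\bar p$ both hold. Put
\begin{align*}
W&=AG\Big((m\lor c)\land\bigwedge_{p\in P}(p\lor\bar p)\land EX\,m\land\bigwedge_i EX\,c_i\land(m\lor\alpha^*)\Big),\\
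\varphi&=EF\big(\mathit{Clash}\lor(W\land\beta^*)\big).
\end{align*}
Only $x$ occurs negatively in $\varphi$, and $x$ does not occur in $W$.

Call a state $u$ \emph{well-formed} if, at every state reachable from $u$, only $x$ may be unknown, exactly one kind holds, exactly one of each pair $p,\bar p$ holds, and there are successors of all kinds. The \emph{layer} $\Lambda(u)$ is the complete structure over $P$ generated from $u$ by the transitions that enter $m$-states. By induction on $\psi$:
\begin{quote}
$(*)$ For well-formed $u$, we have $u\opt\psi^*$ iff $\psi$ holds in $\Lambda(u)$ when each literal $\ell$ is interpreted by the set $\{u' \mid u'\opt\ell^*\}$.
\end{quote}
Since $\psi$ is in negation normal form, its truth is monotone in these sets.

\emph{Suppose that $\alpha$ does not force $\beta$.} Let $K$ witness this, with all its states reachable. Build $M$ as follows.
\begin{itemize}
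\item Give the states of $K$ kind $m$.
\item For each $i$, add a state $e_i$ of kind $c_i$, with the same $P$-label and successors as the initial state of $K$.
\item Add a transition from every state to every $e_i$.
\item Let $\bar p$ be the complement of $p$, and let $x$ be unknown everywhere.
\end{itemize}
The initial state is $e_1$. Each $\Lambda(e_i)$ is bisimilar to $K$, so $M\opt W$. Also $M\opt q_1^*\land(\neg q_1)^*$. Hence $M\opt\varphi$.

Assume that a completion of $M$ satisfies $\varphi$. It has no reachable clash, so some reachable state $v$ satisfies $\beta^*$. The refinement relation restricts to a bisimulation between $\Lambda(v)$ and some $(K,s)$. Make $q_i$ true at a state $u$ of $\Lambda(v)$ iff $u\models q_i^*$. Since $u$ has a $c_i$-successor, it cannot satisfy both $q_i^*$ and $(\neg q_i)^*$. Thus $u\models\ell^*$ implies that $\ell$ is true at $u$, for every literal $\ell$. By $(*)$, the labeled layer satisfies $\beta$. So $K,s\models\exists Q\cdot\beta$, a contradiction. Hence $M$ is a hazard.

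\emph{Suppose that $\alpha$ forces $\beta$.} Let $M\opt\varphi$. Set the unknown values of all propositions other than $x$ to $1$. This refines $M$, and preserves $M\opt\varphi$ because these propositions occur only positively. If a clash is now reachable, every completion satisfies $\varphi$. Otherwise, some reachable, well-formed state $v$ has $v\opt W\land\beta^*$.

We choose a state $w$ reachable from $v$, a complete structure $K$ over $P\cup Q$ with initial state $t_0$, and a bisimulation $\rho$ over $P$ between $\Lambda(w)$ and $K$.
\begin{itemize}
\item \emph{Case 1: some $c$-state $e$ reachable from $v$ has $x$ unknown at all states reachable from it.} By $W$ and $(*)$, $\Lambda(e)\models\alpha$. So $\Lambda(e)$ has a state $w$ that satisfies $\exists Q\cdot\beta$. Let $K\models\beta$ and $\rho$ witness this.
\item \emph{Case 2: there is no such state.} Let $w=v$. Let $K$ be $\Lambda(v)$ with $q_i$ true at $u$ iff $u\opt q_i^*$, and let $\rho$ be the identity.
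\end{itemize}

Let $M^b$ be $M$ with every unknown value of $x$ set to $b$. Build a complete structure $N$ from disjoint copies of $M^0$ and $M^1$, together with the pairs of $\rho$. Its initial state is $(w,t_0)$. A pair $(u,t)$ has the label of $u$ in $M^0$, and the following successors:
\begin{itemize}
\item all $(u',t')\in\rho$ such that $u'$ is an $m$-successor of $u$ and $t'$ is a successor of $t$;
\item for each $i$ and each $c_i$-successor $u'$ of $u$, the copy of $u'$ in $M^b$, where $b$ is the value of $q_i$ at $t$.
\end{itemize}
Projection to $M$ shows that $N$ is a completion of $(M,w)$. Since $W$ holds at $w$ and does not mention $x$, we have $N\models W$. By construction, for every literal $\ell$ over $Q$:
\begin{quote}
$(\dagger)$ If $\ell$ is true at $t$ and $u\opt\ell^*$, then $(u,t)\models\ell^*$.
\end{quote}

In Case 1, $u\opt\ell^*$ holds for all $u$ in $\Lambda(w)$ and all literals $\ell$ over $Q$. The layer of $(w,t_0)$, labeled as in $K$, is bisimilar to $K$. Thus $(\dagger)$ and $(*)$ give $N\models\beta^*$.

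In Case 2, no state of $\Lambda(v)$ satisfies both $q_i^*$ and $(\neg q_i)^*$ optimistically, since any of its $c_i$-successors would put us in Case 1. So $u\opt\ell^*$ implies that $\ell$ is true at $u$ in $K$, and then $(u,u)\models\ell^*$ by $(\dagger)$. From $v\opt\beta^*$ and $(*)$, we again get $N\models\beta^*$.

If $w$ is the initial state of $M$, then $N$ is a completion of $M$ that satisfies $\varphi$. Otherwise, take a fresh copy of $M^0$, and add a transition from a reachable predecessor of $w$ to the initial state of $N$. This is a completion of $M$, and it satisfies $\varphi$.
\end{proof}

To show that forcing is hard, we use the quantified propositions to measure a long distance.

\begin{lemma}\label{lem:ruler}
Let $D$ be $2^n$ or $2^n\cdot2^{2^n}$. Given $n\geq1$ in unary and a propositional formula $\theta$ over $P$, one can compute in polynomial time a formula $\mathit{Far}(\theta)$ with the following property: $K,s\models\exists Q\cdot\mathit{Far}(\theta)$ iff some path of length exactly $D$ leads from $s$ to a state satisfying $\theta$. The formula is simple for the first value of $D$, and in \ctls\ for the second.
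\end{lemma}
\begin{proof}
The set $Q$ contains a flag $h$ and the bits $i_0,\dots,i_{n-1}$ of a counter $i$. Write $AX_h\psi$ for $AX(\neg h\lor\psi)$. Let \textit{Inc} say, bit by bit, that all $h$-successors carry the value $i+1 \bmod 2^n$. Put
\[ \mathit{Far}(\theta)=EX\Big(h\land i{=}0\land\chi\land AG\big(h\to(\mathit{last}\land\theta)\lor(\neg\mathit{last}\land EX\,h\land\mathit{Inc})\big)\Big). \]

For $D=2^n$, let \textit{last} be $i=2^n-1$, and omit $\chi$.

For $D=2^n\cdot 2^{2^n}$, add a digit $b$, a carry $y$, and a flag $z$ for the first block of $2^n$ states. Let \textit{last} be $(i=2^n-1)\land b\land y$, and let $\chi=z\land AG\,\mathit{Aux}\land A\,\mathit{Cmp}$. Here \textit{Aux} says that $\neg h$ implies $AX\neg h$, and that $h$ implies
\begin{gather*}
EX\neg h\ \land\ (z\to\neg b)\ \land\ (i{=}0\to y),\quad\text{and}\\
i{\ne}2^n{-}1\ \to\ (z\to AX_hz)\land(b\land y\to AX_hy)\land(\neg(b\land y)\to AX_h\neg y).
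\end{gather*}
With $\mathit{end}=h\land X\neg h$ and $\mathit{new}=h\land i{=}0$, the path formula \textit{Cmp} is
\begin{multline*}
G\Big(F\,\mathit{end}\land\bigwedge_j\big(i_j\leftrightarrow F(\mathit{end}\land i_j)\big)\land XF\,\mathit{new}\land\neg XF(\mathit{new}\land XF\,\mathit{new})\\
\to\big((b\oplus y)\leftrightarrow F(\mathit{end}\land b)\big)\Big).
\end{multline*}

In a model of $\mathit{Far}(\theta)$, start at the witness $v_0$ of the outer $EX$. Follow $h$-successors $v_1,v_2,\dots$ until \textit{last} holds. The counter at $v_t$ is $t\bmod 2^n$.

In the second case, consider a path that follows $v_0,\dots,v_{t+2^n}$ and then enters a $\neg h$-state. The premise of \textit{Cmp} holds at its position $t$. So the digit at $v_{t+2^n}$ is the value of $b\oplus y$ at $v_t$. By \textit{Aux}, the first block consists of zeros, and $y$ says that all earlier digits of the current block are ones. Hence block number $B$ spells $B$ in binary.

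In both cases, \textit{last} first holds at $v_{D-1}$. This state satisfies $\theta$ and ends a path of length $D$. Bisimulation transfers the path to $K$.

Conversely, given such a path in $K$, add to $K$ a fresh copy $v_{-1},v_0,\dots,v_{D-1}$ of the path. Give each $v_t$ also the successors of the state it copies. Label $v_0,\dots,v_{D-1}$ as just described, and make $Q$ false elsewhere. The state $v_{-1}$ is bisimilar to $s$ over $P$. It satisfies $\mathit{Far}(\theta)$, since the premise of \textit{Cmp} holds only exactly $2^n$ steps before \textit{end}.
\end{proof}

\begin{lemma}\label{lem:force}
Forcing is 2EXPTIME-hard for simple formulas, and 3EXPTIME-hard for \ctls.
\end{lemma}
\begin{proof}
By~\cite{CKS81}, these classes equal alternating exponential and alternating doubly exponential space. Fix an alternating machine that halts on all branches, and an input $w$. Take $D$ from Lemma~\ref{lem:ruler}, with $n$ polynomial in $|w|$, so that configurations are words of length $D>|w|+1$ over an alphabet $\Gamma$. They have end markers $\vdash$ and $\dashv$, which the head never visits.

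A \emph{move} is a pair $d\in\{0,1\}^2$. Existential states follow its first bit, and universal states its second. We assume that the first step ignores the move, and that halting configurations repeat forever. Under move $d$, the next content of a cell is a function $\delta_d$ of the cell and its two neighbors, and end markers are unchanged. The machine accepts iff the player who chooses the first bits can avoid rejecting configurations.

The propositions $P$ encode a window $(\mathit{left},\md,\mathit{right})\in(\Gamma\cup\{\$\})^3$, a move, and a flag $f$. A simple formula $\alpha$ of polynomial size states the following about the reachable states.
\begin{enumerate}
\item Each state has a valid code, and $\md$ does not contain a rejecting control state. Successors of a state with window $(a,a',a'')$ have windows of the form $(a',a'',\cdot)$.
\item The initial state has $f$ and $\md=\$$. For $1\le j\le|w|+1$, every path of length $j$ ends in a state whose $\md$ is the $j$th symbol of the initial configuration. At the end of any longer path, $f$ implies that $\md$ is blank or $\dashv$.
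\item If $f$ holds and $\md\ne{\dashv}$, then all successors have $f$. Otherwise, none does.
\item If $\md\neq{\dashv}$, then all successors have the same move as the state. If $\md={\dashv}$, then for some $e$ there are successors with moves $(e,0)$ and $(e,1)$.
\end{enumerate}

Call a state $s$, with window $g$ and move $d$, \emph{faulty} if a path of length $D$ leads from $s$ to a state that violates
\begin{itemize}
\item $f\land\md={\dashv}$, in case the middle of $g$ is $\$$, or
\item $\md=\delta_d(g)$, otherwise.
\end{itemize}
Let $\beta$ be the disjunction, over all $(g,d)$, of ``the window is $g$ and the move is $d$'' conjoined with \textit{Far} of the corresponding violation. By Lemma~\ref{lem:ruler}, $s$ is faulty iff it satisfies $\exists Q\cdot\beta$. We show that the machine accepts iff $\alpha$ has a model without reachable faulty states, that is, iff $\alpha$ does not force $\beta$.

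Suppose that the machine accepts, and fix a positional winning strategy. Use an initial $\$$-state and one chain of $D$ states for each configuration and move that occur under this strategy. Link the chains according to the strategy. Use a separate chain for the first configuration, and set $f$ on it and on the initial state. This is a model of $\alpha$ without faulty states.

Conversely, take any path from the initial state of such a model. Its position $D$ satisfies $f\land\md={\dashv}$. By (2) and (3), positions $1,\dots,D$ spell the initial configuration. By (1), (4), and the absence of faults, each following block of $D$ positions spells the successor of the preceding block under the move of that block. Following the choices of $e$ in (4) is then a strategy that avoids rejection.

Both complexity classes are closed under complement, so the lemma follows.
\end{proof}

\begin{theorem}\label{thm:main}
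Optimistic, pessimistic, and two-sided self-minimization are 2EXPTIME-complete for CTL and the $\mu$-calculus, and 3EXPTIME-complete for \ctls.
\end{theorem}
\begin{proof}
\emph{Membership.} We use the automata-theoretic approach of~\cite{GH05,AH09}. By (A1) and (A3), $\varphi$ has a disjunctive automaton $\mathcal A$ of exponential size, or doubly exponential size for \ctls. Let $\mathcal A'$ be the automaton on partial structures in which Verifier, at $(q,s)$, first chooses a complete label $a\sqsupseteq L(s)$ and then uses $\delta(q,a)$. We claim that $\mathcal A'$ accepts $M$ iff some completion of $M$ satisfies $\varphi$.

Given such a completion, Verifier maintains a related state in it and copies her winning strategy through the refinement relation. Conversely, take a positional winning strategy for $\mathcal A'$. Its reachable positions, with the chosen labels and the chosen relations as successor sets, form a completion of $M$ that $\mathcal A$ accepts.

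Thus the hazards of $\varphi$ are the models of $\varphi^o$ that $\mathcal A'$ rejects. By (A1) and (A2), their existence is decidable within the stated bounds.

\emph{Hardness.} Combine Lemmas~\ref{lem:red} and~\ref{lem:force} with Proposition~\ref{prop:three}. The usual linear translation of CTL into the $\mu$-calculus preserves both $\models$ and $\opt$.
\end{proof}

The same construction shows that testing a formula on small models cannot establish its precision.

\begin{corollary}
There are CTL formulas of size polynomial in $n$ that have a hazard, but none with fewer than $2^{2^n}$ states.
\end{corollary}
\begin{proof}
Apply the two reductions, with $D=2^{n+2}$, to a deterministic machine that counts through its whole tape and then accepts. The resulting formula has a hazard.

The proof of Lemma~\ref{lem:red} uses forcing only for the layer $\Lambda(e)$ of Case 1. Hence every hazard, after its propositions other than $x$ are resolved, contains a model of $\alpha$ without faulty states. In this model, the first state of a block determines the configuration of the block. There are at least $2^{2^n}$ different configurations.
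\end{proof}

\subsection{Local Witnesses of Imprecision}

For a Boolean circuit, a hazard can be refined until one unknown input has the property that both of its values make the output definite~\cite{IKL19}. The formula $P_2$ shows that this test is unsound for Kripke structures, because a completion may use both values. Listing all the possible cases does not help, since their number grows by an exponential with each level of branching.

We show that two cases always suffice, if they are chosen asymmetrically: either \emph{all} copies of a successor fall into one case, or \emph{some} copy falls into the other.

In this subsection and the next, we identify bisimilar structures. For a label $a$ and a non-empty list $Y$ of structures, let $\node{a;Y}$ consist of a fresh initial state labeled $a$, with a transition to the initial state of each member of $Y$. Every structure has this form. Also, $\node{a;Y}\preceq\node{a';Y'}$ iff $a\sqsubseteq a'$, each member of $Y$ is refined by a member of $Y'$, and each member of $Y'$ refines a member of $Y$.

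\begin{definition}[Split]
\emph{Splits} are the triples of structures generated by the following rules.
\begin{enumerate}
\item[(S0)] If $a(p)=\bot$, then $\big(\node{a;Y},\ \node{a[p\mapsto0];Y},\ \node{a[p\mapsto1];Y}\big)$ is a split.
\end{enumerate}
If $(N,N_0,N_1)$ is a split and $Y$ is a possibly empty list, then so are
\begin{enumerate}
\item[(S1)] $\big(\node{a;Y,N},\ \node{a;Y,N_0},\ \node{a;Y,N,N_1}\big)$, and
\item[(S2)] $\big(\node{a;Y,N,N_1},\ \node{a;Y,N_0,N_1},\ \node{a;Y,N_1}\big)$.
\end{enumerate}
The last two components are the \emph{sides} of the split. A split $(M,M_0,M_1)$ is \emph{critical} for $\varphi$ if $M\opt\varphi$, but $M_0\not\opt\varphi$ and $M_1\not\opt\varphi$.
\end{definition}

\begin{lemma}\label{lem:cover}
In a split $(M,M_0,M_1)$, both sides refine $M$, and every completion of $M$ is a completion of one of the sides.
\end{lemma}
\begin{proof}
We use induction on the split. Refinement is immediate, as is the case (S0). In the other two cases, let $K$ be a completion of $M$, and consider the successors of its initial state. Each one that completes $N$ also completes $N_0$ or $N_1$.

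For (S1), if some successor completes $N_1$, then $K$ completes $M_1$. Otherwise, all successors that complete $N$ complete $N_0$, and $K$ completes $M_0$.

For (S2), if some successor completes $N_0$, then $K$ completes $M_0$. Otherwise, all successors that complete $N$ complete $N_1$, and $K$ completes $M_1$.
\end{proof}

Call a structure \emph{$d$-complete} if $\bot$ does not occur at any state reachable in fewer than $d$ steps. Such a structure has \emph{$d$-rank} $0$. A structure has $d$-rank at most $r+1$ if it has $d$-rank at most $r$, or if it is the first component of a split whose sides both have $d$-rank at most $r$.

\begin{lemma}\label{lem:rank}
For every $d$, every structure has finite $d$-rank.
\end{lemma}
\begin{proof}
The case $d=0$ is trivial. Suppose that the $d$-rank $r(N)$ is finite for all $N$. We show that $\node{a;Z}$ has finite $(d+1)$-rank, by induction on the weight
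\[ |\{p\mid a(p)=\bot\}|+\sum_{N\in Z}3^{r(N)}. \]
If $a$ contains $\bot$, then (S0) gives two sides of smaller weight. If $a$ is complete and all members of $Z$ have rank $0$, then $\node{a;Z}$ is $(d+1)$-complete.

Otherwise, write $Z=Y,N$ with $r(N)>0$, and take a split $(N,N_0,N_1)$ with $r(N_0),r(N_1)<r(N)$. The structures $\node{a;Y,N_0}$, $\node{a;Y,N_1}$ and $\node{a;Y,N_0,N_1}$ have smaller weight, and hence finite $(d+1)$-rank. By (S2), so does $\node{a;Y,N,N_1}$. By (S1), so does $\node{a;Y,N}$.
\end{proof}

Call a $\mu$-calculus formula \emph{uniform} if its fixpoints are all least or all greatest. Modal formulas are uniform, and uniform formulas are closed under negation. We write $cl(\varphi)$ for the Fischer--Ladner closure of $\varphi$, which has linearly many members. We use the standard evaluation game, whose positions pair a member of $cl(\varphi)$ with a state.

\begin{theorem}\label{thm:local}
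A uniform formula has a hazard iff it has a critical split.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:cover} and (\ref{eq:mono}), the first component of a critical split is a hazard. Now suppose that $\varphi$ has no critical split. By Lemma~\ref{lem:rank} and induction on the rank:
\begin{quote}
$(\ddagger)$ For every $d$, every optimistic model of $\varphi$ has a $d$-complete refinement that is an optimistic model of $\varphi$.
\end{quote}
Let $M\opt\varphi$. We construct a completion of $M$ that satisfies $\varphi$.

\emph{Least fixpoints.} Verifier wins only finite plays. Since $M$ is finite, she can win in fewer than $d$ steps, for some $d$. Unfold the first $d$ levels of $M$, and replace every $\bot$ beyond them by $0$. The result refines $M$ and is still an optimistic model. Apply $(\ddagger)$ to it. The structure obtained has no $\bot$ on the first $d$ levels. Being a refinement, it has none beyond them either. So it is the required completion.

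\emph{Greatest fixpoints.} Verifier wins all infinite plays. Say that a formula holds \emph{to depth $d$} if she can avoid losing before $d$ modal moves have been made. This depends only on the labels of the first $d$ levels. For a state $s$ of $M$ and $\Delta\subseteq cl(\varphi)$, call $(s,\Delta)$ \emph{$d$-good} if, in some completion of $(M,s)$, all of $\Delta$ holds to depth $d$.

By $(\ddagger)$, the pair $(s_0,\{\varphi\})$ is $d$-good for every $d$. There are finitely many pairs, and the sets of $d$-good pairs decrease with $d$. So for some $d$, every $d$-good pair is $(d+1)$-good.

Take the $d$-good pairs as states, with initial state $(s_0,\{\varphi\})$. For each pair $(s,\Delta)$, choose a completion $K$ of $(M,s)$, via a relation $\rho$, that witnesses $(d+1)$-goodness. Let $t$ be the initial state of $K$, and give $(s,\Delta)$ the label of $t$. For each $(s',t')\in\rho$, where $s'$ is a successor of $s$ and $t'$ is a successor of $t$, add a transition to $(s',\Delta')$. Here $\Delta'$ consists of the members of $cl(\varphi)$ that hold to depth $d$ at $t'$, so this pair is $d$-good.

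The result is a completion of $M$. At $(s,\Delta)$, with a formula from $\Delta$, Verifier follows her strategy in $K$ up to the next modal move. That move leads to some $(s',\Delta')$ with a formula from $\Delta'$. She never loses, so the completion satisfies $\varphi$.
\end{proof}

Uniformity is needed. The formula $P_1$ has a hazard, but an induction on splits shows that both sides satisfy $P_1$ optimistically whenever the first component does.

\subsection{Modal Logic and Uniform Formulas}

A critical split can be very large. To find one, however, it is enough to keep track of three sets of formulas.

\begin{theorem}\label{thm:easy}
Optimistic, pessimistic, and two-sided self-minimization are PSPACE-complete for modal logic. For uniform formulas, all three problems are in EXPTIME, and the first two are EXPTIME-complete.
\end{theorem}
\begin{proof}
\emph{Membership.} The \emph{type} of a structure is the set of members of $cl(\varphi)$ that it satisfies optimistically. The \emph{summary} of a list $Y$ consists of
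\begin{itemize}
\item those $EX\psi\in cl(\varphi)$ such that $\psi$ is in the type of some member of $Y$, and
\item those $AX\psi\in cl(\varphi)$ such that $\psi$ is in the type of every member of $Y$.
\end{itemize}
The summary of $Y,N$ is determined by the summary of $Y$ and the type of $N$.

The type of $\node{a;Y}$ is determined by $a$ and the summary of $Y$. Indeed, a play never returns to the fresh initial state, and the summary gives the winner once a modal formula is reached. The type is computed by Boolean evaluation for modal logic, and in general by solving a game of polynomial size.

A set $\sigma$ is the summary of a non-empty list iff
\[ \bigwedge_{\psi\in\sigma}\psi^o\land\bigwedge_{\psi\notin\sigma}\neg(\psi^o) \]
is satisfiable, where $\psi$ ranges over the $EX$- and $AX$-formulas of $cl(\varphi)$. This can be tested in PSPACE for modal logic~\cite{Ladner77}, and in EXPTIME in general by (A1) and (A2).

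Consider the graph whose vertices are triples of types. Its sources are the triples produced by (S0), and its edges are the transformations produced by (S1) and (S2). A source or an edge is verified by enumerating the label $a$ and the summary of $Y$. The list $Y$ is independent of the split to which a rule is applied. Hence the reachable vertices are exactly the triples of types of splits.

By Theorem~\ref{thm:local}, $\varphi$ has a hazard iff some reachable triple contains $\varphi$ in its first component only. Vertices have polynomial size. So this reachability problem is in PSPACE for modal logic, by Savitch's theorem, and in EXPTIME for uniform formulas.

\emph{Hardness.} As in~\cite{AH09}, we reduce from validity. Let $r$ be a proposition that does not occur in $\psi$. If $\psi$ is valid, then $\psi\lor(r\land\neg r)$ has no hazard. Otherwise, a countermodel of $\psi$ with $r$ unknown is a hazard. Validity is PSPACE-hard for modal logic~\cite{Ladner77}. It is EXPTIME-hard for the uniform formulas $\theta\lor EF\,\theta'$, with $\theta$ and $\theta'$ modal~\cite{FL79}. Negation and Proposition~\ref{prop:three} give the remaining claims.
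\end{proof}

\section{Related Work}\label{sec:rel}

We first place the results among earlier work on precision, and then credit the techniques that the proofs build on.

\heading{Self-Minimization.}
Bruns and Godefroid introduced partial Kripke structures and the thorough semantics~\cite{BG99,BG00}. Godefroid and Huth~\cite{GH05} studied how to rewrite a temporal formula into a self-minimizing one, and gave syntactic classes that need no rewriting. Further conditions under which the two semantics agree appear in~\cite{GC05,NGC06}.

The closest work is that of Antonik and Huth~\cite{AH09}. The 2EXPTIME upper bound in Theorem~\ref{thm:main} and the one-sided PSPACE lower bound in Theorem~\ref{thm:easy} are theirs. The matching bounds are our main contribution.

\heading{Hazards in Circuits.}
Three-valued hazard detection goes back to Eichelberger~\cite{Eich65}. Ikenmeyer et al.~\cite{IKL19} proved that detecting a hazard in a circuit is NP-complete. Theorem~\ref{thm:local} extends the idea of resolving one unknown bit at a time. Rules (S1) and (S2) are what makes it work when states can be duplicated.

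\heading{Bisimulation Quantifiers.}
Projecting a disjunctive automaton to eliminate a bisimulation quantifier is due to D'Agostino and Hollenberg~\cite{DH00}. Gurfinkel and Chechik~\cite{GC12} prove lower bounds for this quantifier by representing many propositions with a single one in attached substructures. We use that device in Lemma~\ref{lem:red}. There, each attached substructure must also contain a new instance of the whole problem.

Forcing is a variant of the conservative extension problem, which is 2EXPTIME-complete for $\mathcal{ALC}$ terminologies~\cite{GLW06}. Lemma~\ref{lem:force} uses the familiar method of letting quantified symbols detect an error in a computation. The comparison of long counters along branching paths in Lemma~\ref{lem:ruler} follows Vardi and Stockmeyer~\cite{VS85}.

\section{Conclusion}\label{sec:con}

We have determined the cost of deciding whether compositional three-valued model-checking is exact for a given formula. The problem is PSPACE-complete for modal logic, 2EXPTIME-complete for CTL and the $\mu$-calculus, and 3EXPTIME-complete for \ctls.

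On the theoretical side, the extra exponential is already present when one $EF$ stands above greatest fixpoints and only one proposition occurs with both polarities. On the practical side, modal formulas and formulas with a single kind of fixpoint can be tested using only a satisfiability procedure and a search over triples of types.

Our models have partial labels and definite transitions. We have not addressed models whose transitions are themselves uncertain.

\end{document}
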